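\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\godd}{G^{odd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Recognizing odd-distance graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An odd-distance graph is a graph that can be drawn in the plane with edges of odd integer length. We show that recognizing these graphs is equivalent to Hilbert's tenth problem over the rationals, which was recently shown to be undecidable. The reason is a universality theorem: odd edge lengths alone can express every Diophantine condition on a point configuration that is invariant under similarities. We also show that every map of the plane taking odd distances to odd distances is a similarity.
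\end{abstract}

\section{Introduction}

Let $\godd$ be the graph on the points of the plane that joins two points when their distance is an odd integer. A finite graph is an \emph{odd-distance graph} if it is isomorphic to a subgraph of $\godd$. Thus its vertices are drawn as distinct points, its edges may cross, and nothing is required of non-adjacent pairs.

The study of $\godd$ began with two questions of Erd\H{o}s and Rosenfeld, see \cite{ardal}: how many odd distances can $n$ points determine, and what is the chromatic number of $\godd$? Piepmeyer \cite{piepmeyer} settled the first by proving that all 3-colorable graphs are odd-distance graphs. Davies \cite{davies} settled the second by proving that no finite number of colors is enough.

Much less is known about which graphs occur in $\godd$. Without the parity condition there is no obstruction, as every finite graph has a drawing with integer edge lengths \cite{mot}. With it, Graham, Rothschild and Straus \cite{grs} excluded $K_4$, Rosenfeld and L\^e \cite{rl} excluded the wheel with five spokes, and Dam\'asdi \cite{damasdi} excluded all odd wheels. Solymosi \cite[Section 4]{solymosi} lists the general question, which graphs can be represented by odd distances, as an open problem. We show that it is exactly as hard as \emph{Hilbert's tenth problem over $\Q$}, the problem of deciding whether a polynomial with integer coefficients has a rational zero.

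\begin{theorem}\label{thm:main}
Recognizing odd-distance graphs is Turing equivalent to Hilbert's tenth problem over $\Q$. More precisely:
\begin{itemize}
\item[(a)] There is an algorithm that turns a polynomial $P\in\Z[x_1,\dots,x_m]$ into a finite list of graphs, such that $P$ has a rational zero if and only if some graph on the list is an odd-distance graph.
\item[(b)] There is an algorithm that turns a graph $G$ into a polynomial with integer coefficients that has a rational zero if and only if $G$ is an odd-distance graph.
\end{itemize}
\end{theorem}

A recent preprint of OpenAI \cite{openai} proves that no algorithm decides whether a polynomial with integer coefficients, in any number of variables, has a rational zero. We use that result only for the following corollary.

\begin{corollary}\label{cor:undec}
No algorithm decides whether a graph is an odd-distance graph. The odd-distance graphs are not characterized by any family of forbidden subgraphs that an algorithm can list. No computable function of the number of vertices bounds the edge lengths needed to draw them.
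\end{corollary}

Theorem~\ref{thm:main} comes from a description of everything that odd edge lengths can express. To state it, we allow odd denominators. Let $U$ be the group of positive rationals with odd numerator and odd denominator. An \emph{odd drawing} of a graph places the vertices at distinct points so that all edge lengths lie in $U$. Clearing denominators shows that a finite graph has an odd drawing if and only if it is an odd-distance graph.

A \emph{rooted graph} is a finite graph with a sequence of $n$ vertices, its \emph{roots}, in which repetitions are allowed. Its \emph{realization set} is the subset of $(\R^2)^n$ formed by the positions of the roots in all odd drawings. We call a set $S\subseteq(\R^2)^n$ \emph{Diophantine} if
\begin{equation}\label{eq:dioph}
S=\{p:\ \text{there is a } q\in\Q^m \text{ with } \Phi(p,q)\},
\end{equation}
where $\Phi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. By quantifier elimination \cite{tarski}, allowing quantifiers over $\R$ in $\Phi$ gives the same sets.

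\begin{theorem}\label{thm:universal}
A set $S\subseteq(\R^2)^n$ is a union of finitely many realization sets if and only if it is Diophantine and invariant under all similarities whose ratio lies in $U$.
\end{theorem}

For example, let $X$ be a finite point set with algebraic coordinates, and let $S$ consist of the similar copies of $X$. One of the realization sets covering $S$ is non-empty. Hence there is an odd-distance graph in which certain vertices form a similar copy of $X$ in \emph{every} odd drawing. So odd edge lengths can force a midpoint, a square or a regular heptagon.

Universality is familiar when the edge lengths are prescribed. It goes back to Kempe \cite{kempe}; see Kapovich and Millson \cite{km} for linkages, and Maehara \cite{maehara} and Schaefer \cite{schaefer} for unit-distance graphs. The recognition problems in that setting are decidable. Sturmfels \cite{sturmfels} showed that realizing matroids and polytopes with rational coordinates is equivalent to Hilbert's tenth problem over $\Q$. All these constructions start from an exact relation, such as equal length or collinearity. We have no such relation to start from, since each edge may take any odd length. The main work is to extract exact relations from parity. In its simplest form the outcome is the following.

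\begin{theorem}\label{thm:bq}
Let $f:\R^2\to\R^2$ be a map that takes every pair of points at distance $1$ or $3$ to a pair at odd integer distance. Then $f$ is a similarity.
\end{theorem}

In particular the automorphisms of $\godd$ are the isometries. Theorem~\ref{thm:bq} is an analogue of the theorem of Beckman and Quarles \cite{bq} that maps preserving unit distance are isometries. Tyszka \cite{tyszka} extended their theorem to maps into planes over other fields, where field embeddings appear, and we will meet these as well.

In Section~\ref{sec:lattices} we study triangles and lattices modulo $8$. In Section~\ref{sec:rigid} we prove a version of Theorem~\ref{thm:bq} over arbitrary real closed fields. In Section~\ref{sec:finite} we pass to finite graphs by compactness and prove Theorems~\ref{thm:universal} and~\ref{thm:main}.

\section{Triangles and lattices modulo 8}\label{sec:lattices}

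\subsection*{Admissible maps}

Let $R$ and $R'$ be real closed fields. We regard $C=R(i)$ and $C'=R'(i)$ as planes, and write $N(z)=z\bar z$, $|z|=\sqrt{N(z)}$ and $\ip{z}{w}=\operatorname{Re}(z\bar w)$. Both $R$ and $R'$ contain the field $\A$ of real algebraic numbers. This generality is needed only for the compactness argument, and on a first reading one may take $R=R'=\R$.

We say that a subring $\cO\subseteq R'$ with field of fractions $K$ is \emph{dyadic} if
\begin{itemize}
\item $\cO$ is a valuation ring of $K$ with maximal ideal $2\cO$ and residue field $\mathbb F_2$, and
\item every positive element of $1+8\cO$ is a square in $\cO$.
\end{itemize}
Then $\cO/8\cO=\Z/8\Z$. The set $1+8\cO$ is a multiplicative group containing the square of every unit, and in particular the square of every element of $U$.

The real field has a dyadic subring. Indeed, fix a field isomorphism $\iota$ from $\mathbb C$ to an algebraic closure of $\Q_2$, and let $\cO=\R\cap\iota^{-1}(\Z_2)$. The second condition holds because the square roots of an element of $1+8\Z_2$ lie in $\Z_2$. The idea of applying a 2-adic valuation to real coordinates is due to Monsky \cite{monsky}.

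Fix a dyadic ring $\cO\subseteq R'$. Fix also a set $\Lambda$ of positive elements of $R$ such that
\begin{equation}\label{eq:scales}
\text{for each } x>0 \text{ in } R \text{ there are } \rho\in\Lambda,\ n\in\mathbb N \text{ with } \rho/n\le x\le n\rho .
\end{equation}
For $R=\R$ we may take $\Lambda=\{1\}$. An \emph{edge vector} is a $u\in C$ with $|u|\in\Lambda$. We write $\Delta_uf(x)=f(x+u)-f(x)$. A map $f:C\to C'$ is \emph{admissible} if
\[
N(\Delta_uf(x))\in1+8\cO\qquad\text{and}\qquad N(\Delta_{3u}f(x))\in1+8\cO
\]
for every point $x$ and every edge vector $u$.

\begin{theorem}\label{thm:rigid}
Every admissible map has the form $f(z)=f(0)+c\,\psi(z)$, where $c\ne0$ and $\psi:C\to C'$ is a field embedding that commutes with conjugation.
\end{theorem}

This implies Theorem~\ref{thm:bq}, since the only field embedding of $\R$ into itself is the identity. From here to the end of Section~\ref{sec:rigid}, $f$ is an admissible map.

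\subsection*{Three kinds of triangles}

Put
\[
\zeta=\frac{1+\sqrt{-3}}2,\qquad \tau=\frac{1+\sqrt{-15}}2,\qquad L=K(\zeta).
\]
The numbers $3$, $5$ and $15$ are units that are not $1$ modulo $8$, so they are not squares in $K$. Negative numbers are not squares in $K$ either. Hence
\begin{equation}\label{eq:indep}
[K(\zeta,i,\tau):K]=8\qquad\text{and}\qquad [K(\sqrt3,\sqrt5):K]=4 .
\end{equation}
In particular any two of the fields $K(\zeta)$, $K(i)$, $K(\tau)$ meet in $K$, and $L(i)\cap L(\tau)=L$.

A triangle with odd sides has characteristic $3$ modulo $8$, a fact that underlies the proof in \cite{damasdi}. The next lemma is a 2-adic form of this fact, together with two companions.

\begin{lemma}\label{lem:tri}
Let $p,q,r\in C'$ have squared distances in $\cO$, congruent modulo $8$ in some order to $(1,1,1)$, to $(1,1,2)$ or to $(1,4,4)$. Let $\theta$ be $\zeta$, $i$ or $\tau$, respectively. Then $\lambda=\frac{r-p}{q-p}$ lies in $K(\theta)\setminus K$. In the first case $\lambda\in\cO[\zeta]$, and $\lambda\equiv\zeta$ or $\lambda\equiv\bar\zeta\pmod 8$.
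\end{lemma}

\begin{proof}
Let $a=N(q-p)$, $b=N(r-p)$ and $c=N(r-q)$. By the law of cosines,
\[
\lambda=\frac{a+b-c\pm\sqrt{-H}}{2a},\qquad\text{where } H=4ab-(a+b-c)^2\ge0 .
\]
The quantity $H$ is symmetric in $a,b,c$. In the three cases we find that $H/3$, $H/4$ and $H/15$, respectively, lie in $1+8\cO$. So they are squares of units, which gives the first claim.

In the first case $\lambda=(s+m\sqrt{-3})/2$ with units $s$ and $m$, so $\lambda\in\cO[\zeta]$. Its trace and norm are both $1$ modulo $8$, hence $(\lambda-\zeta)(\lambda-\bar\zeta)\equiv0\pmod8$. The two factors differ by the unit $\sqrt{-3}$, so one of them is not divisible by $2$. That factor has odd norm and is therefore a unit. The other is then divisible by $8$. \qed
\end{proof}

\begin{lemma}\label{lem:inner}
Let $\theta\in\{\zeta,i,\tau\}$ and $\lambda\in K(\theta)\setminus K$. Let $a,b\in C'$ with $a\neq0$. If $N(a)$, $\ip ba$ and $\ip b{\lambda a}$ lie in $K$, then $b\in K(\theta)a$.
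\end{lemma}

\begin{proof}
The vectors $a$ and $\lambda a$ form a basis of $C'$ over $R'$ whose Gram matrix has entries in $K$. So the coordinates of $b$ in this basis lie in $K$. \qed
\end{proof}

\subsection*{Three kinds of lattices}

The first step is a version of the Moser spindle argument. It is the only place where we use the vectors $3u$.

\begin{lemma}\label{lem:mod8}
Fix a point $x$ and an edge vector $u$, and put
\[
g(\alpha)=\frac{f(x+\alpha u)-f(x)}{\Delta_uf(x)}\qquad\text{for }\alpha\in\Z[\zeta].
\]
Then $g$ takes values in $\cO[\zeta]$. Modulo $8$, either $g(\alpha)\equiv\alpha$ for all $\alpha$, or $g(\alpha)\equiv\bar\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
The map $g$ takes the distances $1$ and $3$ to distances whose squares lie in $1+8\cO$, and it fixes $0$ and $1$. Apply Lemma~\ref{lem:tri} to one unit triangle after another. We see that $g$ takes values in $\cO[\zeta]$, and that the image of each unit edge is a vector congruent to a sixth root of unity.

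Consider two unit triangles $pqr$ and $pqr'$ with a common side, and let $\lambda,\lambda'$ be the ratios of their images as in Lemma~\ref{lem:tri}. If $\lambda\equiv\lambda'$, then $g(r)\equiv g(r')$. Otherwise $\lambda+\lambda'\equiv1$ and $\lambda-\lambda'\equiv\pm\sqrt{-3}$, so
\begin{equation}\label{eq:unfolded}
g(r)+g(r')\equiv g(p)+g(q)\qquad\text{and}\qquad N(g(r)-g(r'))\equiv3 .
\end{equation}
Suppose that $g(r)\equiv g(r')$. Rotate $r'$ about $r$ by $120^\circ$ to get a lattice point $r''$. Then $r$ and $r''$ are also the tips of a rhombus, so $N(g(r')-g(r''))\equiv N(g(r)-g(r''))$ is congruent to $0$ or $3$. This is impossible, because $|r'-r''|=3$.

Thus \eqref{eq:unfolded} holds for every rhombus, and $g$ is determined modulo $8$ by its values on one triangle. These are $g(0)=0$, $g(1)=1$, and $g(\zeta)\equiv\zeta$ or $\bar\zeta$. \qed
\end{proof}

\begin{lemma}\label{lem:lattices}
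Let $\theta\in\{\zeta,i,\tau\}$. For every point $x$ and every edge vector $u$,
\[
f(x+\Z[\theta]u)\subseteq f(x)+K(\theta)\Delta_uf(x)
\qquad\text{and}\qquad
\frac{\Delta_{\theta u}f(x)}{\Delta_uf(x)}\in K(\theta)\setminus K .
\]
\end{lemma}

\begin{proof}
Call a positive integer $d$ \emph{preserved} if $N(f(y)-f(z))\in d+8\cO$ whenever $N(y-z)=d\rho^2$ with $\rho\in\Lambda$. By Lemma~\ref{lem:mod8}, the numbers $1$, $3$ and $4$ are preserved.

The lattices $\Z[\zeta]$, $\Z[i]$ and $\Z[\tau]$ are tiled by triangles congruent to the one with vertices $0,1,\theta$. The squared sides of this triangle are $(1,1,1)$, $(1,1,2)$ and $(1,4,4)$, respectively. If these numbers are preserved, then the claim follows by applying Lemma~\ref{lem:tri} to one triangle after another. So the claim holds for $\zeta$ and $\tau$, and it remains to show that $2$ is preserved.

The point $x+2u$ belongs to both $x+\Z[\zeta]u$ and $x+\Z[\tau]u$. Hence the ratio $m=\Delta_{2u}f(x)/\Delta_uf(x)$ lies in $K(\zeta)\cap K(\tau)=K$, and $m\in2+8\cO$ by Lemma~\ref{lem:mod8}. As $m$ is real, we have the identity
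\[
N(y-mv)=(1-m)N(y)+mN(y-v)+m(m-1)N(v)
\]
for all $y,v\in C'$. Suppose that $a$ and $b$ are preserved, and let $w$ be a point with $N(w-x)=aN(u)$ and $N(w-x-u)=bN(u)$. Then $N(w-x-2u)=(2b-a+2)N(u)$. The identity with $y=f(w)-f(x)$ and $v=\Delta_uf(x)$ gives
\[
N(f(w)-f(x+2u))\equiv 2b-a+2\pmod 8 .
\]
This configuration can be moved by any isometry. So $2b-a+2$ is preserved, provided that a triangle with squared sides $1,a,b$ exists. From $(a,b)=(4,4)$ we get that $6$ is preserved, and then from $(a,b)=(6,3)$ we get that $2$ is preserved. \qed
\end{proof}

\section{Admissible maps are similarities}\label{sec:rigid}

The proof of Theorem~\ref{thm:rigid} has three parts. We show that $f$ is additive up to a constant, then that it takes vectors of a given length in $\Lambda$ to vectors of equal length, and finally that it is multiplicative up to a factor. The first two parts play the independent quadratic extensions in \eqref{eq:indep} against each other.

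\subsection*{Additivity}

If $E$ is a subfield of $C'$, an \emph{$E$-line} is a set $p+Ea$ with $a\ne0$. It is determined by any two of its points. Two $E$-lines are \emph{parallel} if they are translates of each other. Given an edge vector $u$, the twelve vectors $\theta\zeta^ju$ with $\theta\in\{i,\tau\}$ will be called the \emph{steps} for $u$, and $\theta$ is the \emph{type} of the step.

\begin{lemma}\label{lem:parallel}
If $s$ is a step for $u$, then $\Delta_uf(x+s)\in L\,\Delta_uf(x)$ for every $x$.
\end{lemma}

\begin{proof}
Let $P(x)=f(x)+L\,\Delta_uf(x)$. This is the $L$-line containing $f(x+\Z[\zeta]u)$, so it depends only on the lattice $x+\Z[\zeta]u$. All squared distances within $P(x)$ lie in $K$. We have to show that $P(x+s)$ is parallel to $P(x)$.

For $\theta\in\{i,\tau\}$ let $W_\theta(x)=f(x)+L(\theta)\Delta_uf(x)$. This is a two-dimensional affine space over $L$ that contains $P(x)$. Let $t=\theta u'$ be a step, where $u'=\zeta^ju$. By Lemma~\ref{lem:lattices}, the two points $f(x+t)$ and $f(x+t+u')$ lie in $f(x)+K(\theta)\Delta_{u'}f(x)$, and the first of them is not in $f(x)+K\Delta_{u'}f(x)$. Therefore
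\begin{equation}\label{eq:step}
P(x+t)\subseteq W_\theta(x)\qquad\text{and}\qquad f(x+t)\notin P(x).
\end{equation}

Let $s$ have type $\theta$, let $\theta'$ be the other type, and suppose that $P(x)$ and $P(x+s)$ are not parallel. Both lie in $W_\theta(x)$, so they meet in a point $c$. The ratio $\Delta_uf(x+s)/\Delta_uf(x)$ lies in $L(\theta)\setminus L$, and hence not in $L(\theta')$. So the $L(\theta')$-lines $W_{\theta'}(x)$ and $W_{\theta'}(x+s)$ are not parallel, and $c$ is their only common point.

Take a step $t=\theta'u'$ of the other type. By \eqref{eq:step} we have $P(x+t)\subseteq W_{\theta'}(x)$ and $P(x+s+t)\subseteq W_{\theta'}(x+s)$, so these two $L$-lines are not parallel. Both lie in $W_\theta(x+t)$, so they meet, and they can only meet in $c$. Thus $c\in P(x+t)$.

Put $a=\Delta_{u'}f(x)$ and $b=f(x+t)-f(x)$, and write $c-f(x)=\lambda a$ with $\lambda\in L$. Since $b\in K(\theta')a$, both $N(b)$ and $\ip ba$ lie in $K$. Since $c$ and $f(x+t)$ lie in $P(x+t)$, we have $N(b-\lambda a)\in K$, and hence $\ip b{\lambda a}\in K$. If $\lambda\notin K$, then Lemma~\ref{lem:inner} gives $b\in La$, contrary to \eqref{eq:step}. So $c-f(x)\in K\Delta_{u'}f(x)$.

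This holds both for $u'=u$ and for $u'=\zeta u$, which forces $c=f(x)$. But replacing $x$ by $x+u$ changes neither $P(x)$ nor $P(x+s)$. So the same argument gives $c=f(x+u)$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:affine}
For every edge vector $u$, the function $\Delta_uf$ is invariant under translation by $\Z[\zeta]u$.
\end{lemma}

\begin{proof}
Let $v=\zeta^{\pm1}u$, and consider
\[
\Delta_vf(x+iu)-\Delta_vf(x)=\Delta_{iu}f(x+v)-\Delta_{iu}f(x).
\]
The vector $iu$ is a step for $v$, and $v$ is a step for $iu$. By Lemma~\ref{lem:parallel}, the left side lies in $L\,\Delta_vf(x)=L\,\Delta_uf(x)$, and the right side lies in $L\,\Delta_{iu}f(x)$. These two sets meet only in $0$ by Lemma~\ref{lem:lattices}. Hence $\Delta_{iu}f(x+v)=\Delta_{iu}f(x)$.

By Lemma~\ref{lem:lattices}, both $\Delta_uf(x+v)$ and $\Delta_uf(x)$ are $K(i)$-multiples of this common vector. Their ratio also lies in $L$, so it lies in $K$. This means that $\Delta_v\Delta_uf(x)\in K\Delta_uf(x)$. By symmetry $\Delta_v\Delta_uf(x)\in K\Delta_vf(x)$ as well. Since $\Delta_vf(x)/\Delta_uf(x)\notin K$, we get $\Delta_v\Delta_uf(x)=0$. Finally, $\zeta u$ and $\zeta^{-1}u$ generate $\Z[\zeta]u$. \qed
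\end{proof}

\begin{lemma}\label{lem:additive}
The map $f-f(0)$ is additive and injective.
\end{lemma}

\begin{proof}
Fix a point $x$. For edge vectors $u$ and $v$ put
\[
a=\Delta_uf(x),\qquad b=\Delta_vf(x),\qquad D=\Delta_u\Delta_vf(x).
\]
We will show that $D=0$. By Lemma~\ref{lem:affine}, $\Delta_uf(x+kv)=a+kD$ for every integer $k$. So $N(a+kD)\in K$ for all $k$, and likewise $N(b+kD)\in K$. It follows that
\begin{equation}\label{eq:gram}
N(D),\ \ip aD,\ \ip bD\in K .
\end{equation}

Let $\theta\in\{\zeta,i,\tau/2\}$. Then $|\theta|=1$, so $\theta u$ is an edge vector. By Lemma~\ref{lem:affine} we have $\Delta_{2\theta u}f=2\Delta_{\theta u}f$. So for all three values of $\theta$, Lemma~\ref{lem:lattices} shows that $\Delta_{\theta u}f/\Delta_uf$ takes values in $K(\theta)\setminus K$. Write $\Delta_{\theta u}f(x)=\lambda a$ and $D'=\Delta_{\theta u}\Delta_vf(x)$. Evaluating the ratio at $x+kv$, we get
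\begin{equation}\label{eq:ratio}
\frac{k(D'-\lambda D)}{a+kD}=\frac{\lambda a+kD'}{a+kD}-\lambda\in K(\theta).
\end{equation}

Suppose that $D\notin Ka$. Then $D/a\notin K(\theta)$ for at least two of the three values of $\theta$. Take such a $\theta$. If $D'\ne\lambda D$, then \eqref{eq:ratio} for $k=1,2$ gives $(a+2D)/(a+D)\in K(\theta)$, and hence $D/a\in K(\theta)$. So $D'=\lambda D$. Now \eqref{eq:gram} for the pair $\theta u,v$ gives $\ip b{\lambda D}\in K$, and Lemma~\ref{lem:inner} gives $b\in K(\theta)D$. As this holds for two values of $\theta$, we conclude that $b\in KD$.

We have shown that $D\notin Ka$ implies $b\in KD$, for every pair of edge vectors. But for $\theta$ as above we also have $D'=\lambda D\notin K\lambda a$. So the same implication for the pair $\theta u,v$ gives $b\in K\lambda D$. This is impossible, since $b\ne0$ and $\lambda\notin K$. Therefore $D\in Ka$ for every pair, and by symmetry $D\in Ka\cap Kb$.

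Let $v_\pm=\zeta^{\pm1}v$ and $D_\pm=\Delta_u\Delta_{v_\pm}f(x)$. Since $v=v_++v_-$, Lemma~\ref{lem:affine} gives $D=D_++D_-$. If $D\ne0$, then $Ka=Kb$, and so $D_\pm\in Kb\cap K\Delta_{v_\pm}f(x)=\{0\}$. This is a contradiction, so $D=0$.

A vector of length at most $2\rho$ is a sum of two vectors of length $\rho$. So by \eqref{eq:scales} the edge vectors generate the additive group $C$. Hence $\Delta_zf$ is constant for every $z\in C$, which says that $f_0=f-f(0)$ is additive. In particular it is $\Q$-linear.

Let $z\ne0$. By \eqref{eq:scales}, some rational multiple of $z$ has length between $\rho$ and $3\rho$ for some $\rho\in\Lambda$. This multiple equals $u+2v$ with $|u|=|v|=\rho$. If $f_0(z)=0$, then $N(f_0(u))=4N(f_0(v))$, which fails modulo $2$. \qed
\end{proof}

\subsection*{Equal lengths}

From now on we assume that $f(0)=0$. Fix $\rho\in\Lambda$ and put
\[
h(z)=\frac{f(\rho z)}{f(\rho)},\qquad T=\{t\in C:|t|=1\}.
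\]
The map $h$ is $\Q$-linear and injective, with $h(1)=1$ and $N(h(t))\in K$ for all $t\in T$.

\begin{lemma}\label{lem:algebraic}
We have $h(rt)=r\,h(t)$ for all $r\in\A$ and $t\in T$.
\end{lemma}

\begin{proof}
Fix $t$ and put $g(z)=h(zt)/h(t)$. Let $M_0\subset\A$ be a number field of degree $n$ that contains $\sqrt3$ and $\sqrt5$, and let $M=M_0(i)$. Let $z_1,\dots,z_n$ be the embeddings of $M$ into $C'$ that fix $i$, and put $w_j(\alpha)=z_j(\bar\alpha)$. These $2n$ embeddings form a basis of the $C'$-vector space of $\Q$-linear maps $M\to C'$. We call such maps \emph{linear forms}. A \emph{quadratic form} is a homogeneous quadratic polynomial in the $z_j$ and $w_j$.

We claim that every quadratic form vanishing on $T\cap M$ can be written as
\begin{equation}\label{eq:diag}
\sum_{j}c_jz_jw_j\qquad\text{with}\qquad\sum_jc_j=0 .
\end{equation}
The points $(z_1(s),\dots,z_n(s))$ with $s\in M_0$ are Zariski dense in $(C')^n$, since they form the image of $\Q^n$ under an invertible linear map. The set $T\cap M$ contains $(s+i)/(s-i)$ for each $s\in M_0$, so its image under $(z_1,\dots,z_n)$ is Zariski dense too. On $T\cap M$ we have $w_j=1/z_j$. Hence this substitution turns our form into the zero Laurent polynomial. The quadratic monomials other than $z_jw_j$ turn into distinct non-constant monomials, and the claim follows.

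By \eqref{eq:indep} there are automorphisms of $K(\sqrt3,\sqrt5)$ over $K$ that change the sign of one root and fix the other. Extend them to automorphisms $\sigma_1,\sigma_2$ of the algebraically closed field $C'$, where $\sigma_1$ moves $\sqrt3$ and $\sigma_2$ moves $\sqrt5$. Let $\bar g$ be the linear form $\alpha\mapsto\overline{g(\alpha)}$, and put
\[
F_k=g\bar g-(\sigma_kg)(\sigma_k\bar g)\qquad(k=1,2).
\]
Since $N(g(\alpha))\in K$ for $\alpha\in T$, both $F_1$ and $F_2$ have the form \eqref{eq:diag}. By Lemma~\ref{lem:lattices}, $g(\theta)\in K(\theta)\setminus K$ for $\theta=\zeta,i,\tau$. Therefore
\[
N(g(\zeta+i))\in K+K^*\sqrt3\qquad\text{and}\qquad N(g(\zeta+\tau))\in K+K^*\sqrt5 ,
\]
where $K^*=K\setminus\{0\}$. So only $F_2$ vanishes at $\zeta+i$, and only $F_1$ vanishes at $\zeta+\tau$. Thus $F_1$ and $F_2$ are linearly independent.

Each of $F_1$, $F_2$ and $F_2-F_1$ is a non-zero difference of two products of linear forms, so it has rank at most $4$. Hence each has exactly two non-zero coefficients in \eqref{eq:diag}. After renumbering, this forces
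\[
F_1=c(z_1w_1-z_2w_2),\quad F_2=c(z_1w_1-z_3w_3),\quad F_2-F_1=c(z_2w_2-z_3w_3)
\]
with $c\ne0$. If a form $\ell_1\ell_2-\ell_3\ell_4$ has rank $4$, then the span of $\ell_1,\dots,\ell_4$ equals the span of its partial derivatives. Applying this to $F_1$ and $F_2$, we see that $g$ and $\bar g$ lie in the span of $z_1,w_1$. Applying it to $F_1$ and $F_2-F_1$, we see that $\sigma_1g$ and $\sigma_1\bar g$ lie in the span of $z_2,w_2$. The formula for $F_1$ now gives $g\bar g=cz_1w_1$. By unique factorization and $g(1)=1$, we get $\{g,\bar g\}=\{z_1,w_1\}$.

So $g$ is a field embedding on $M$, and $g=\bar g$ on $M_0$. As $M_0$ can be arbitrarily large, $g$ embeds the field $\A$ into $R'$. Such an embedding preserves squares and hence the order, so it is the identity. \qed
\end{proof}

The next proof uses the configuration of Dixon's flexible linkage, in which the two classes of a complete bipartite graph lie on two perpendicular lines.

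\begin{lemma}\label{lem:equal}
We have $N(h(t))=1$ for all $t\in T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:algebraic}, if $N(z)=d\in\A$, then $N(h(z))\in dK$. Applying this to $a+b$ and $a-b$, we see that if $\ip ab=0$ and $N(a)+N(b)=d\in\A$, then
\begin{equation}\label{eq:perp}
\ip{h(a)}{h(b)}\in dK\qquad\text{and}\qquad N(h(a))+N(h(b))\in dK .
\end{equation}

Let $a_1,a_2$ be non-zero parallel vectors with $N(a_1)\le1$ and $r=N(a_2)-N(a_1)\in\A$. We claim that $h(a_1)$ and $h(a_2)$ are parallel.

Let $E\subseteq R'$ be the field generated over $K$ by $r$ and the coordinates of $h(a_1)$ and $h(a_2)$. There is an $s\in\A$ with $s>1$ whose degree over $E$ is at least $3$. Indeed, let $p$ be a prime. The valuation shows that $2$ is not a $p$-th power in $K$, so $2^{1/p}$ has degree $p$ over $K$. As $E$ is finitely generated over $K$, the algebraic closure of $K$ in $E$ has finite degree $e$ over $K$. The degree of $2^{1/p}$ over $E$ is then at least $p/e$, and we can take $s=2^{1/p}$ with $p$ large.

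Choose $b$ perpendicular to $a_1$ with $N(b)=s-N(a_1)$. By \eqref{eq:perp} there are $k_1,k_2,k_3\in K$ with
\begin{equation}\label{eq:dixon}
\begin{gathered}
\ip{h(a_1)}{h(b)}=k_1s,\qquad \ip{h(a_2)}{h(b)}=k_2(s+r),\\
N(h(a_1))+N(h(b))=k_3s .
\end{gathered}
\end{equation}
Suppose that $h(a_1)$ and $h(a_2)$ are not parallel. The first two equations give $h(b)=y+sy'$ with $y,y'\in E(i)$. Substitute this into the third. As $1,s,s^2$ are independent over $E$, we get $N(y')=0$, and so $y'=0$. But then $k_3s$ is a positive element of $E$, so $s\in E$. This contradiction proves the claim.

We can say more if $r\neq0$. Write $h(a_2)=\mu h(a_1)$ with $0\ne\mu\in E$. Then \eqref{eq:dixon} gives $k_2(s+r)=\mu k_1s$. Since $s\notin E$, we get $k_2=0$ and $k_1=0$. So $h(b)$ is perpendicular to $h(a_1)$.

Now let $t\in T$ with $t\ne\pm1$, and put $a_1=(t+1)/2$ and $b_1=(t-1)/2$. These vectors are perpendicular, and $N(a_1)+N(b_1)=1$. The previous paragraph, with $r=1$, gives a vector $b$ parallel to $b_1$ such that $h(b)$ is perpendicular to $h(a_1)$ and $N(b)-N(b_1)=s-1\in\A$. By the claim, $h(b_1)$ is parallel to the non-zero vector $h(b)$. Hence
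\[
N(h(t))-N(h(1))=4\ip{h(a_1)}{h(b_1)}=0 .
\]
The case $t=\pm1$ is clear. \qed
\end{proof}

\subsection*{Multiplicativity}

We now have exact unit lengths, and we can finish by a classical argument. The next proof is Kempe's angle reversor \cite{kempe} in algebraic form.

\begin{lemma}\label{lem:mult}
We have $h(pq)=h(p)h(q)$ for all $p,q\in T$.
\end{lemma}

\begin{proof}
The map $\beta(y)=(2y+1)/(y+2)$ permutes the unit circle, both in $C$ and in $C'$, and its fixed points are $\pm1$. Suppose that $y,y',y''$ are unit vectors with
\begin{equation}\label{eq:antipar}
2y+1=2y'+y''\qquad\text{and}\qquad y'\ne y .
\end{equation}
Put $d=2(y-y')$, so that $y''=1+d$ and $\bar d=-d/(yy')$. From $d+\bar d+d\bar d=0$ we get $y''=yy'$, and hence $y'=\beta(y)$.

For $v,t\in T$ let $\kappa(v,t)=h(vt)/h(v)$. This is a unit vector by Lemma~\ref{lem:equal}. Let $t\ne\pm1$ and $t'=\beta(t)$, so that $2vt+v=2vt'+vtt'$. Apply $h$ and divide by $h(v)$. As $h$ is injective, we obtain an instance of \eqref{eq:antipar}. Therefore
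\[
\kappa(v,t')=\beta(\kappa(v,t))\qquad\text{and}\qquad\kappa(v,tt')=\kappa(v,t)\kappa(v,t')
\]
for all $v\in T$. The second equation says that $\kappa(vt,t')=\kappa(v,t')$. By the first, $\kappa(vt,t)=\kappa(v,t)$. In other words $h(vt^2)h(v)=h(vt)^2$, and this is also true for $t=\pm1$.

Choose $m\in T$ with $m^2=pq$. Taking $(v,t)=(p,m/p)$ and then $(v,t)=(1,m)$, we get $h(p)h(q)=h(m)^2=h(pq)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rigid}]
We may assume that $f(0)=0$. Given $z,w\in C$, use \eqref{eq:scales} to choose $\rho\in\Lambda$ such that the lengths of $1/\rho$, $z/\rho$, $w/\rho$ and $zw/\rho$ are bounded by an integer. Each of these four numbers is then a finite sum of elements of $T$. Define $h$ using this $\rho$. By Lemmas~\ref{lem:additive} and~\ref{lem:mult},
\[
f(z)f(w)=f(\rho)^2\,h(zw/\rho^2)=f(zw)f(1).
\]
Thus $\psi=f/f(1)$ is a field embedding. For $t\in T$ the vector $\psi(t)=h(t)$ has length $1$, so $\psi(\bar t)=1/\psi(t)=\overline{\psi(t)}$. The set $T$ generates $C$ as a field, since it contains $i$ and $(s+i)/(s-i)$ for every $s\in R$. Hence $\psi$ commutes with conjugation. \qed
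\end{proof}

\section{From maps to finite graphs}\label{sec:finite}

\subsection*{Odd drawings are Diophantine}

We use an observation of J.~Robinson \cite{robinson}: a rational number $x$ has odd denominator if and only if $7x^2+2$ is a sum of three rational squares. To see this, recall that a positive rational $y$ is a sum of three rational squares if and only if $-y$ is not a square in $\Q_2$. If $x$ has odd denominator, then $7x^2+2$ is $1$ modulo $8$ or $2$ modulo $4$. If $x$ has even denominator, then $-(7x^2+2)\in x^2(1+8\Z_2)$.

A positive rational $x$ lies in $U$ if and only if both $x$ and $1/x$ have odd denominator. So membership in $U$ can be expressed by equations in additional rational unknowns. For a given graph, introduce one rational unknown for the length of each edge, and eliminate the real coordinates of the vertices by Tarski's algorithm \cite{tarski}. This proves the following.

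\begin{lemma}\label{lem:easy}
The realization set of a rooted graph is Diophantine, and a formula \eqref{eq:dioph} for it can be computed from the graph.
\end{lemma}

\subsection*{Proof of the universality theorem}

Let $\Gamma$ be the graph on $\R^2$ that joins two points when their distance lies in $U$. For a rooted graph $G$, let $\Hom(G)$ be the set of positions of the roots under all homomorphisms $G\to\Gamma$, injective or not. A \emph{quotient} of $G$ is a loopless graph obtained from $G$ by identifying vertices. There are finitely many quotients, and $\Hom(G)$ is the union of their realization sets.

The proof of the next lemma combines Theorem~\ref{thm:rigid} with the standard argument for preservation theorems in model theory, see \cite{hodges}.

\begin{lemma}\label{lem:compact}
Let $S\subseteq(\R^2)^n$ be Diophantine and invariant under similarities with ratio in $U$. Then $S=\Hom(G_1)\cup\dots\cup\Hom(G_k)$ for some rooted graphs $G_1,\dots,G_k$.
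\end{lemma}

\begin{proof}
Fix a dyadic ring $\cO\subseteq\R$. Consider the ordered field $\R$ with three additional predicates, for $\Q$, $U$ and $\cO$. By a \emph{model} we mean a structure satisfying the same first-order sentences. A model $\mathcal M=(R,Q_{\mathcal M},U_{\mathcal M},\cO_{\mathcal M})$ defines a graph $\Gamma(\mathcal M)$ on $R^2$, in which two points are joined when their distance lies in $U_{\mathcal M}$. Let $\chi(p)$ be the formula \eqref{eq:dioph} that defines $S$.

The following statements are first-order and true in $\R$, so they hold in every model.
\begin{itemize}
\item The field $R$ is real closed, $Q_{\mathcal M}$ is a subfield, and the ring $\cO_{\mathcal M}$ is dyadic.
\item The set $U_{\mathcal M}$ is a group of positive elements of $Q_{\mathcal M}$. It contains $3$, and the squares of its elements lie in $1+8\cO_{\mathcal M}$.
\item For each $x>0$ there is a $\rho\in U_{\mathcal M}$ with $\rho\le x\le2\rho$.
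\item Each element of $Q_{\mathcal M}$ equals $(a-b)/(c-d)$ for some $a,b,c,d\in U_{\mathcal M}$.
\item The formula $\chi$ is invariant under similarities with ratio in $U_{\mathcal M}$.
\end{itemize}

We claim that if $f:\Gamma(\mathcal M)\to\Gamma(\mathcal M')$ is a graph homomorphism, then $\chi(p)$ implies $\chi(f(p))$. The map $f$ is admissible for $\Lambda=U_{\mathcal M}$ and the ring $\cO_{\mathcal M'}$. So $f(z)=f(0)+c\,\psi(z)$ by Theorem~\ref{thm:rigid}. Here $\psi(i)=\pm i$, and $\psi$ restricts to an embedding of ordered fields $R\to R'$. The points $0$ and $\rho$ are adjacent for each $\rho\in U_{\mathcal M}$, so $|c|\psi(\rho)\in U_{\mathcal M'}$. Taking $\rho=1$ shows that $|c|\in U_{\mathcal M'}$. Hence $\psi(U_{\mathcal M})\subseteq U_{\mathcal M'}$, and therefore $\psi(Q_{\mathcal M})\subseteq Q_{\mathcal M'}$. By the form of \eqref{eq:dioph}, applying $\psi$ to all coordinates preserves $\chi$. The map $f$ is this operation followed by a similarity of ratio $|c|$. This proves the claim.

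Let $\mathcal G$ be the family of rooted graphs $G$ with $\Hom(G)\subseteq S$. For each $G$, the statement $p\in\Hom(G)$ is a first-order formula $\varepsilon_G(p)$. Suppose that no finite number of the sets $\Hom(G)$ with $G\in\mathcal G$ covers $S$. By the compactness theorem there are a model $\mathcal M$ and a tuple $p$ in it such that $\chi(p)$ holds and $\varepsilon_G(p)$ fails for every $G\in\mathcal G$.

Let $H$ be any finite subgraph of $\Gamma(\mathcal M)$ that contains the points of $p$, and take these points as roots. Then $\varepsilon_H(p)$ holds, so $H\notin\mathcal G$. This means that some homomorphism $H\to\Gamma$ takes the roots to a tuple outside $S$. Apply the compactness theorem again, with a pair of new constants for each vertex of $\Gamma(\mathcal M)$. We obtain a model $\mathcal M'$ and a homomorphism $f:\Gamma(\mathcal M)\to\Gamma(\mathcal M')$ for which $\chi(f(p))$ fails. This contradicts the claim. \qed
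\end{proof}

\begin{proof}[of Theorem~\ref{thm:universal}]
Realization sets are Diophantine by Lemma~\ref{lem:easy}, and they are invariant under similarities with ratio in $U$. Both properties pass to finite unions. For the converse, apply Lemma~\ref{lem:compact} and replace each $G_j$ by its quotients. \qed
\end{proof}

\subsection*{Proof of main theorem}

\begin{proof}[of Theorem~\ref{thm:main}]
(a) For distinct points $o,e\in\mathbb C$, let $[p]=(p-o)/(e-o)$. Let $S_+$ be the set of tuples $(o,e,p,q,r)$ such that $o\ne e$, the numbers $[p],[q],[r]$ are rational, and $[p]+[q]=[r]$. Define $S_\times$ in the same way with $[p][q]=[r]$. Both sets are Diophantine and invariant under all similarities. By Lemma~\ref{lem:compact}, each is the union of the sets $\Hom(G)$ over a finite list of rooted graphs. These two lists do not depend on the input, so we can build them into the algorithm.

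Given $P$, introduce new variables for intermediate results. This turns $P=0$ into a system of equations of the forms $x+y=z$ and $xy=z$, where each of $x,y,z$ is a variable or one of the constants $0$ and $1$. The system has a rational solution if and only if $P$ has a rational zero.

Take a vertex $o$ for the constant $0$, a vertex $e$ for the constant $1$, and one vertex for each variable. For each equation choose a graph from the list for $S_+$ or $S_\times$, as appropriate. Attach a new copy of it by identifying its five roots with $o$, $e$ and the vertices of $x$, $y$ and $z$. There are finitely many ways to make these choices.

If one of the resulting graphs has a homomorphism to $\Gamma$, then the numbers $[p]$ of the variable vertices form a rational solution. Conversely, given a rational solution, place the vertices at the corresponding points of the real axis. For each equation, some graph on the list has a homomorphism to $\Gamma$ with the required roots. These homomorphisms combine to a homomorphism of one of the resulting graphs.

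The algorithm outputs all quotients of the resulting graphs. A graph has a homomorphism to $\Gamma$ if and only if one of its quotients is an odd-distance graph, so this list is as required.

(b) Lemma~\ref{lem:easy}, for a graph without roots, gives a formula $\Phi(q)$ that has a rational solution if and only if $G$ is an odd-distance graph. Write it using conjunctions and disjunctions of conditions $F=0$ and $F>0$. Over $\Q$, the condition $F>0$ is equivalent to the solvability of $F\cdot(y_1^2+y_2^2+y_3^2+y_4^2)=1$ in new unknowns. Combining equations by sums of squares and by products, we arrive at a single polynomial. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:undec}]
The first statement follows from Theorem~\ref{thm:main}(a) and \cite{openai}. For a graph with prescribed integer edge lengths, Tarski's algorithm decides whether there is a drawing. So a computable bound on the edge lengths would give a recognition algorithm. For the same reason, an algorithm can list all odd-distance graphs. If a characterizing family of forbidden subgraphs could also be listed, then running the two listings together would give a recognition algorithm. \qed
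\end{proof}

\section{Final remarks}

One can also ask that non-adjacent vertices are not at odd distance, that is, for induced subgraphs of $\godd$. This problem is at least as hard. A graph is an odd-distance graph if and only if one of its finitely many supergraphs on the same vertex set is an induced subgraph of $\godd$.

Lemma~\ref{lem:tri} shows how the odd wheels of \cite{damasdi} fit into the picture. In an odd drawing of a wheel, the ratio of two consecutive spokes is $\zeta^{\pm1}$ modulo $8$. The product of these ratios is $1$, so the number of spokes is even. This obstruction uses only congruences. Theorem~\ref{thm:main} shows that in general an obstruction can be as complicated as the reason why a Diophantine equation has no rational solution.

The graphs in Lemma~\ref{lem:compact} come from compactness, and we have no useful bound on their size. What is the smallest odd-distance graph in which some triangle is equilateral in every odd drawing? We also have no control over their structure. Is it decidable whether a \emph{planar} graph is an odd-distance graph?

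Finally, the distance $3$ was used only to prevent a rhombus from folding modulo $8$ in Lemma~\ref{lem:mod8}. Is every map of the plane that takes unit distances to odd distances a similarity?

\end{document}
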